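\documentclass[a4paper,oneside,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand\epsilon\varepsilon
\renewcommand\phi\varphi
\renewcommand\geq\geqslant
\renewcommand\leq\leqslant

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rque}{Remark}[section]

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\GE}{\mathrm{GE}}

\begin{document}

\title{Gradient estimates and cutoff for Glauber dynamics beyond the uniqueness threshold}
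\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Glauber dynamics of the hard-core model on a random regular graph of large fixed degree $\Delta$ has cutoff, with a bounded window, for all fugacities $\lambda\leq \log\Delta/(6\Delta\log\log\Delta)$. This range contains the uniqueness regime and exceeds it by an unbounded factor. On random regular bipartite graphs we obtain cutoff up to $(1-o_\Delta(1))$ times the uniqueness threshold, which is asymptotically optimal. For the antiferromagnetic Ising model on random regular graphs we obtain cutoff for $\beta\leq c/\sqrt\Delta$, whereas uniqueness stops at $\beta\sim1/\Delta$. These results follow from a gradient estimate of Bakry--\'Emery type, which holds although the curvature may be negative. We prove it by interpolating along the semigroup, with a norm on gradients that moves with the chain.
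\end{abstract}

\section{Introduction}

A positive curvature bound for a Markov chain says that the semigroup contracts gradients. Fathi and Shu \cite{FS} turned this contraction into transport-information inequalities on discrete spaces. They interpolate along the semigroup, measure the gradient of a test function against a density, and use the Cauchy--Schwarz inequality on edges in place of the chain rule. We use gradient contraction to study the \emph{cutoff phenomenon}: the distance to equilibrium falls from near $1$ to near $0$ in a time negligible compared with the mixing time.

By a principle due to Peres (see \cite{LLP,LS17,PS26}), Glauber dynamics on $n$ sites should have cutoff when its relaxation time stays bounded. Lubetzky and Sly \cite{LS14} confirmed this for spin systems with a uniform logarithmic Sobolev inequality on graphs of subexponential growth. Random regular graphs grow exponentially, and the results known for them are perturbative. Cutoff holds for the Ising model when $\beta\Delta$ is small \cite{LS17}. For the hard-core model it holds up to fugacity about $1/\Delta$, where the curvature is positive \cite{Ped,PS25,PS26}, whereas the uniqueness threshold is about $e/\Delta$. Other recent cutoff results concern the Potts model on the torus \cite{YS} and the Sherrington--Kirkpatrick model \cite{SK}. See also \cite{CCZ} for gradient estimates for spin systems.

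The relaxation time on random regular graphs is now known to stay bounded well beyond the uniqueness threshold, both for the hard-core model \cite{CCCYZ,GJMPPS} and for the antiferromagnetic Ising model \cite{AKV}. The problem we consider is whether cutoff holds up to this threshold, and whether it survives beyond it. We answer both questions positively for all large degrees.

\subsection*{Glauber dynamics and gradient estimates}

Let $G=(V,E)$ be a $\Delta$-regular graph with $n$ vertices and adjacency matrix $A$. We consider irreducible chains on a set $\cX$ of two-valued configurations on $V$, reversible for a probability measure $\pi$, with generator and carr\'e du champ
\begin{align*}
Lf(x)&=\sum_v c_v(x)\,(f(x^v)-f(x)),\\
\Gamma(f,g)(x)&=\frac12\sum_v c_v(x)\,(f(x^v)-f(x))(g(x^v)-g(x)).
\end{align*}
Here $x^v$ is $x$ with the value at $v$ changed. We write $\Gamma(f)=\Gamma(f,f)$ and $P_t=e^{tL}$. The mixing time is
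$$\tmix(\epsilon):=\inf\Big\{t\geq 0:\ \max_{o\in\cX}\|P_t(o,\cdot)-\pi\|_{TV}\leq\epsilon\Big\}.$$

In the \emph{hard-core model} with fugacity $\lambda>0$, $\cX$ is the family of independent sets of $G$ and $\pi(x)\propto\lambda^{|x|}$. Let $N[v]$ consist of $v$ and its neighbours, and let
$$F(x):=\{v:\ N[v]\cap x=\emptyset\}$$
be the set of free vertices. Each vertex of $x$ is removed at rate $1$, and each vertex of $F(x)$ is added at rate $\lambda$. This is the heat-bath dynamics with updates at rate $1+\lambda$. The uniqueness threshold of the $\Delta$-regular tree is
$$\lambda_c(\Delta)=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^\Delta}\sim\frac e\Delta .$$

In the \emph{antiferromagnetic Ising model} at inverse temperature $\beta\geq0$, we have $\cX=\{-1,1\}^V$ and $\pi(x)\propto\exp(-\beta\sum_{uv\in E}x_ux_v)$. Each spin is resampled from its conditional law at rate $1$. The uniqueness threshold is given by $(\Delta-1)\tanh\beta=1$.

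\begin{defn}
The chain satisfies the gradient estimate $\GE(C,\kappa)$, where $C,\kappa>0$, if for all $f$ and all $t\geq0$,
$$\Gamma(P_tf)\leq Ce^{-2\kappa t}P_t\Gamma(f).$$
\end{defn}

For $C=1$ this is the condition CD$(\kappa,\infty)$ of \cite{BE85}. Pedrotti and Salez \cite{PS26} proposed the case $C>1$ as a route to cutoff in negative curvature.

\begin{defn}
We call $G$ a good expander if $A=B+A_0$, where $B=\frac\Delta n\one\one^T$ and $A_0$ has operator norm at most $3\sqrt\Delta$. We call a bipartite graph a good bipartite expander if the same holds with $B=\frac\Delta n(\one\one^T-\chi\chi^T)$, where $\chi$ equals $1$ on one side and $-1$ on the other.
\end{defn}

\subsection*{Main results}

\begin{thm}[Cutoff]\label{thm_cutoff}
There are absolute constants $\Delta_0$ and $c_0>0$, and for each $\zeta\in(0,1)$ a constant $\Delta_1(\zeta)$, such that the following holds. Fix the parameters in one of these three settings:

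$(a)$ the hard-core model on a uniformly random $\Delta$-regular graph, with $\Delta\geq\Delta_0$ and
\begin{equation}\label{range}
0<\lambda\leq\frac{\log\Delta}{6\Delta\log\log\Delta};
\end{equation}

$(b)$ the hard-core model on a uniformly random $\Delta$-regular bipartite graph, with $\Delta\geq\Delta_1(\zeta)$ and $0<\lambda\leq(1-\zeta)\lambda_c(\Delta)$;

$(c)$ the antiferromagnetic Ising model on a uniformly random $\Delta$-regular graph, with $\Delta\geq3$ and $0\leq\beta\leq c_0/\sqrt\Delta$.

\noindent Then there is a constant $C$ such that, with probability tending to $1$ as $n\to\infty$,
$$C^{-1}\log n\leq\tmix(1/4)\leq C\log n,$$
and for all $\epsilon\in(0,1/2)$,
$$\tmix(\epsilon)-\tmix(1-\epsilon)\leq C\log\frac1\epsilon .$$
In $(a)$ and $(c)$ the conclusion holds on every sufficiently large good expander.
\end{thm}

The right-hand side of \eqref{range}, divided by $\lambda_c(\Delta)$, tends to infinity with $\Delta$. Part $(b)$ is asymptotically optimal, since on these graphs mixing is exponentially slow for $\lambda>\lambda_c$ \cite{MWW}. Part $(c)$ reaches a constant fraction of the Kesten--Stigum threshold $(\Delta-1)\tanh^2\beta=1$.

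Three questions remain open. We do not treat the hard-core model in small degree. We do not reach the fugacities of order $1/\sqrt\Delta$ for which rapid mixing is known \cite{CCCYZ}. We do not identify the constant in front of $\log n$.

Theorem \ref{thm_cutoff} is a consequence of two gradient estimates.

\begin{thm}\label{thm_hc}
Consider the hard-core model in one of the following cases:

$(a)$ $G$ is a good expander, $\Delta\geq\Delta_0$, and \eqref{range} holds;

$(b)$ $G$ is a good bipartite expander, $\lambda<\lambda_c(\Delta)$, $\int|x|\,d\pi\leq(1-2\gamma)n/\Delta$ for some $\gamma\in(0,1/2)$, and $\Delta$ is large enough in terms of $\gamma$.

\noindent Then $\GE(C,\kappa)$ holds for $n\geq n_0$, where $C,\kappa,n_0$ depend only on $\Delta$ and $\lambda$, and on $\gamma$ in case $(b)$.
\end{thm}

\begin{thm}\label{thm_ising}
Consider the antiferromagnetic Ising model on a good expander, with $\beta\leq c_0/\sqrt\Delta$. Then $\GE(C,\kappa)$ holds for $n\geq n_0$, where $C,\kappa,n_0$ depend only on $\Delta$.
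\end{thm}

In both models, commuting the gradient with $L$ produces the matrix $A$. The part $A_0$ is small only because of cancellations. The part $B$ is large, and has a usable sign only near equilibrium. For the hard-core model we measure the gradient against a moving law (compare \cite{FS}), here the law $\mu_t$ of the chain. We give the edge between $x$ and $x\cup\{v\}$ the weight
$$\mu_t(x\cup\{v\})^{1-\delta}\,(\lambda\mu_t(x))^{\delta}.$$
A small $\delta$ limits the loss caused by the neighbours that may block $v$. A positive $\delta$ evens out the weights enough to keep the cancellations in $A_0$. For the Ising model we instead correct the Euclidean norm by a term of bounded rank which depends on the configuration.

Weighting edges by a concave mean of the density is an idea from the theory of entropic curvature \cite{EM12,EF18}; general means are studied in \cite{Ped,KLMP}. At equilibrium, our hard-core computation reduces to the Bochner argument of \cite{BCDP,GJMPPS}.

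Section \ref{sect_prelim} gives a general criterion for the gradient estimate. Sections \ref{sect_hc} and \ref{sect_ising} verify it for the two models. Section \ref{sect_app} derives transport-information inequalities and Theorem \ref{thm_cutoff}.

\section{Preliminary}\label{sect_prelim}

Given a starting point $o$, we write $\mu_t=P_t(o,\cdot)$, and $\mu(f)$ stands for $\int f\,d\mu$. Differentiating $s\mapsto P_{t-s}((P_sf)^2)$ gives the classical identity
\begin{equation}\label{variance}
\Var_{\mu_t}(f)=2\int_0^tP_{t-s}\Gamma(P_sf)(o)\,ds .
\end{equation}

The next proposition allows us to ignore a bounded initial time, to change the norm, and to discard very unlikely configurations.

\begin{prop}\label{criterion}
Assume that all rates lie in $\{0\}\cup[b,1]$ with $b>0$, and that the following holds for some $K,T_0\geq1$.

$(i)$ For all $f$ and $t\geq0$, $\Gamma(P_tf)\leq Ke^{Kt}P_t\Gamma(f)$.

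$(ii)$ For each starting point there is a $\mathcal C^1$ family $(\cQ_t)_{t\geq T_0}$ of quadratic forms with $0\leq\cQ_t(f)\leq K\mu_t(\Gamma(f))$ such that, for all $f$ and $T_0\leq t\leq T$,
$$\frac d{dt}\cQ_t(P_{T-t}f)\geq\frac1K\,\mu_t\big(\Gamma(P_{T-t}f)\big)-n^{-10}\|f\|_\infty^2 .$$
Then $\GE(C,\kappa)$ holds if $n\geq n_0$, where $C,\kappa,n_0$ depend only on $b,K,T_0$.
\end{prop}

\begin{proof}
Constants $C$ depend only on $b,K,T_0$. Fix $o$, $f$ and $T\geq T_0+1$, and set
$$a(t)=\cQ_t(P_{T-t}f),\qquad u(t)=\mu_t(\Gamma(P_{T-t}f)),\qquad d=n^{-10}\|f\|_\infty^2.$$
Since $a'\geq K^{-2}a-d$, we have
$$a(T_0+1)\leq Ke^{-(T-T_0-1)/K^2}u(T)+K^2d .$$
Moreover $\int_{T_0}^{T_0+1}u\leq K(a(T_0+1)+d)$ by $(ii)$, and $u(0)\leq Ke^{Kt}u(t)$ by $(i)$. Hence $u(0)\leq C(e^{-T/K^2}u(T)+d)$. We can therefore fix $T$, depending only on $K$ and $T_0$, so that for all $f$ and $o$,
\begin{equation}\label{defective}
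\Gamma(P_Tf)(o)\leq\frac18P_T\Gamma(f)(o)+Cn^{-10}\|f\|_\infty^2 .
\end{equation}

To remove the last term we use a crude comparison of neighbouring starting points, in the spirit of \cite{Sa24}. The chain $X$ makes $M$ steps of the stochastic matrix $U=\mathrm{Id}+L/n$ before time $T$, where $M$ is Poisson with mean $nT$. If $h\geq0$ and $c_v(o)>0$, then H\"older's inequality gives
\begin{equation}\label{crude}
\frac bn\,P_Th(o^v)\leq UP_Th(o)=\frac{\E_o[M\,h(X_T)]}{nT}\leq2\|h\|_{L^{4/3}(\mu_T)} .
\end{equation}

We may assume that $\mu_T(f)=0$ and $\sigma^2:=\mu_T(f^2)>0$. Let $f_1$ be $f$ truncated to $[-n^4\sigma,n^4\sigma]$, and let $f_2=f-f_1$. Then $\Gamma(f_1)\leq\Gamma(f)$ and
$$\|f_2\|_{L^{4/3}(\mu_T)}\leq\big(\sigma^2(n^4\sigma)^{-2/3}\big)^{3/4}=\sigma n^{-2}.$$
By \eqref{crude}, $\Gamma(P_Tf_2)(o)\leq C\sigma^2/n$. Applying \eqref{defective} to $f_1$, we get
$$\Gamma(P_Tf)(o)\leq2\Gamma(P_Tf_1)(o)+2\Gamma(P_Tf_2)(o)\leq\frac14P_T\Gamma(f)(o)+\frac{C\sigma^2}n .$$
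By \eqref{variance} and $(i)$, $\sigma^2\leq2e^{KT}P_T\Gamma(f)(o)$. So $\Gamma(P_Tf)\leq\frac12P_T\Gamma(f)$ for large $n$. We iterate this inequality and use $(i)$ on the remaining interval of length less than $T$.
\end{proof}

\section{Gradient estimate for the hard-core model}\label{sect_hc}

We prove both cases of Theorem \ref{thm_hc} together. In case $(a)$ we set $\gamma=1/2$ and $\Lambda=\log\Delta/(5\log\log\Delta)$. In case $(b)$ we set $\Lambda=3$. Since $\Delta$ is large, in both cases
$$\Lambda\geq1,\qquad\lambda(\Delta+1)\leq\Lambda,\qquad6\lambda\sqrt\Delta\leq1 .$$
In this section, constants $c,C>0$ may depend on $\Delta,\lambda,\gamma$. For $v\in F(x)$ we write $x+v=x\cup\{v\}$ and $\nabla_vf(x)=f(x+v)-f(x)$.

\subsection{Interpolation with a moving weight}

Let $(\mu_t)$ be a positive solution of the forward equation, and let $\phi:(0,\infty)\to(0,\infty)$ be smooth and concave. For $v\in F(x)$ define
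$$s_v=s_v(t,x):=\frac{\mu_t(x+v)}{\lambda\mu_t(x)},$$
and set
$$\cQ^\phi_t(f):=\lambda\sum_x\mu_t(x)\sum_{v\in F(x)}\phi(s_v)\,(\nabla_vf(x))^2 .$$
If $\mu_t=\pi$, then $s_v=1$. If $\phi(s)=(1+s)/2$, then $\cQ_t^\phi(f)=\mu_t(\Gamma(f))$.

The following lemma holds on any finite graph.

\begin{lem}\label{evolution}
Let $w_v=\nabla_vP_{T-t}f(x)$ for $v\in F(x)$, and $w_v=0$ otherwise. Then
\begin{equation}\label{main_ineq}
\frac d{dt}\cQ^\phi_t(P_{T-t}f)\geq\lambda\sum_x\mu_t(x)\sum_{v\in F(x)}\Big(\Psi_v\,w_v^2+2\lambda\,\phi(s_v)\,w_v(Aw)_v\Big),
\end{equation}
where, with $\phi$ and $\phi'$ evaluated at $s_v$,
$$\Psi_v=2(1+\lambda)\phi+(1-s_v)\phi'+\lambda(\phi-s_v\phi')\sum_{u\in F(x)\cap N[v]}(s_u-1).$$
\end{lem}

\begin{proof}
Fix $v$. The configurations $x$ with $v\in F(x)$ are the independent sets of $G\setminus N[v]$. Let $L_v$ be the hard-core generator on that graph, and $L_v^*$ its adjoint for the counting measure. The moves outside $N[v]$ are the same at $x$ and at $x+v$, so
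$$\nabla_vLf=L_v\nabla_vf-(1+\lambda)\nabla_vf-\lambda\sum_{u\in F(x),\,u\sim v}\nabla_uf .$$
Since $L_v(w_v^2)\geq2w_vL_vw_v$, it follows that
\begin{equation}\label{backward}
(\partial_t+L_v)(w_v^2)\geq2(1+\lambda)w_v^2+2\lambda w_v(Aw)_v .
\end{equation}

On the same set of configurations, $p(x)=\mu_t(x+v)$ and $q(x)=\lambda\mu_t(x)$ satisfy
$$(\partial_t-L_v^*)p=q\,(1-s_v),\qquad(\partial_t-L_v^*)q=\lambda q\sum_{u\in F(x)\cap N[v]}(s_u-1).$$
The weight of $w_v^2$ in $\cQ_t^\phi$ is $m=\theta(p,q)$, where $\theta(p,q)=q\phi(p/q)$. This function is concave and homogeneous of degree one. Hence $\theta(z')\leq\nabla\theta(z)\cdot z'$, with equality for $z'=z$. As the off-diagonal entries of $L_v^*$ are nonnegative, this gives
$$L_v^*m\leq\partial_1\theta\,L_v^*p+\partial_2\theta\,L_v^*q .$$
Since $\partial_1\theta=\phi'$ and $\partial_2\theta=\phi-s_v\phi'$, we obtain
\begin{equation}\label{forward}
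(\partial_t-L_v^*)m\geq q\,\big(\Psi_v-2(1+\lambda)\phi\big).
\end{equation}
Finally,
$$\frac d{dt}\sum_xm\,w_v^2=\sum_x\Big(w_v^2\,(\partial_t-L_v^*)m+m\,(\partial_t+L_v)(w_v^2)\Big).$$
We insert \eqref{backward} and \eqref{forward} and sum over $v$.
\end{proof}

A first consequence is condition $(i)$ of Proposition \ref{criterion}.

\begin{lem}\label{rough}
For all $f$ and $T\geq0$, $\Gamma(P_Tf)\leq e^{3\Lambda T}P_T\Gamma(f)$.
\end{lem}

\begin{proof}
Take $\phi(s)=(1+s)/2$ and $\mu_t=P_t(o,\cdot)$ for $t>0$. With all sums restricted to $F(x)$, we have $\Psi_v\geq-\frac\Lambda2+\frac\lambda2\sum_{u\sim v}s_u$. By $2|w_uw_v|\leq w_u^2+w_v^2$,
$$2\lambda\sum_v\phi(s_v)w_v(Aw)_v\geq-\sum_v\Big(\Lambda\phi(s_v)+\frac\Lambda2+\frac\lambda2\sum_{u\sim v}s_u\Big)w_v^2 .$$
As $\phi\geq1/2$, the derivative of $\mu_t(\Gamma(P_{T-t}f))$ is at least $-3\Lambda$ times this quantity. It remains to integrate from $0$ to $T$.
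\end{proof}

\subsection{Regularity of the density after a bounded time}

We use the following results of Chen, Liu and Vigoda \cite{CLV}. Suppose that the hard-core model on a graph of maximum degree $\Delta$ is spectrally independent, in the sense that on every induced subgraph the correlation matrix of the variables $x_v=1_{v\in x}$ has norm at most $\eta_0$. Then entropy tensorizes approximately, and consequently
\begin{equation}\label{LSI}
\alpha\Ent_\pi(f^2)\leq\pi(\Gamma(f))\qquad\text{for all }f,
\end{equation}
with $\alpha=\alpha(\Delta,\lambda,\eta_0)>0$. If $\lambda<\lambda_c(\Delta)$, the hypothesis holds with $\eta_0=\eta_0(\Delta,\lambda)$; see also \cite{ALO}.

\begin{lem}\label{density}
In both cases of Theorem \ref{thm_hc}, \eqref{LSI} holds with $\alpha=\alpha(\Delta,\lambda)>0$. Moreover, for every $o$, the density $\rho_t=P_t(o,\cdot)/\pi$ satisfies
$$\max\rho_t\leq\exp(Cne^{-2\alpha t}).$$
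\end{lem}

\begin{proof}
In case $(b)$, \eqref{LSI} is the result just quoted. In case $(a)$ we recover the spectral gap bound of \cite{CCCYZ,GJMPPS}. By interlacing, the eigenvalues of every induced subgraph are at least $-3\sqrt\Delta$. Apply Lemma \ref{evolution} on such a subgraph, with $\mu_t$ equal to its hard-core measure $\pi'$ and $\phi(s)=(1+s)/2$. The derivative of $\pi'(\Gamma(P_{T-t}f))$ is at least $2-6\lambda\sqrt\Delta\geq1$ times this quantity, so the spectral gap is at least $1/2$. Since $\pi'(x_v)\leq1/2$, we get for all real $(a_v)$
$$\Var_{\pi'}\Big(\sum_va_vx_v\Big)\leq2\sum_va_v^2\,\pi'(x_v)\leq4\sum_va_v^2\Var_{\pi'}(x_v).$$
This is spectral independence with $\eta_0=4$.

By hypercontractivity \cite{DSC}, $P_t$ is a contraction from $L^{r/(r-1)}(\pi)$ to $L^r(\pi)$ for $r=1+e^{2\alpha t}$. As $\rho_t=P_t\rho_0$, this gives
$$\max\rho_t\leq(\min\pi)^{-1/r}\|\rho_t\|_{L^r(\pi)}\leq(\min\pi)^{-2/r}.$$
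Finally, $\min\pi\geq(\lambda/(1+\lambda))^n$.
\end{proof}

The next lemma turns this bound on the size of the density into a bound on its gradient.

\begin{lem}\label{flat}
For every $\epsilon>0$ there are $\tau,\eta\in(0,1)$, depending only on $\epsilon$ and $\Delta$, such that if $f>0$ and $x\in\cX$ satisfy $\max f\leq e^{\eta n}P_\tau f(x)$, then
$$\sum_vc_v(x)\left|\frac{P_\tau f(x^v)}{P_\tau f(x)}-1\right|\leq\epsilon n .$$
\end{lem}

\begin{proof}
We only consider vertices with $c_v=c_v(x)>0$, and we call $r_v$ the ratio in the statement. Construct the chain on $[0,\tau]$ from independent Poisson clocks, with a death clock of rate $1$ and a birth clock of rate $\lambda$ at each vertex. Let $\PP$ be the law of the clocks. Let $\widehat\PP$ have density $f(X_\tau)/P_\tau f(x)$ with respect to $\PP$, where $X_0=x$. Its relative entropy is at most $\eta n$.

Let $O_v$ be the event that no clock in $N[v]$ rings. It has probability $q=e^{-(\Delta+1)(1+\lambda)\tau}$. Let $E_v$ be the event that there is exactly one ring in $N[v]$, and that it comes from the clock which changes $x$ into $x^v$. It has probability $c_v\tau q$. On both events the neighbours of $v$ stay vacant. So the law of $X_\tau$ started from $x$ given $E_v$ is the law of $X_\tau$ started from $x^v$ given $O_v$. Therefore
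$$\widehat\PP(E_v)\leq c_v\tau r_v .$$
Let $Y$ count the vertices $v$ for which $r_v<1$ and $E_v$ occurs. Changing the clocks of one vertex changes $Y$ by at most $\Delta+1$. The bounded differences inequality and the entropy inequality give $\E Y-\widehat\E Y\leq(\Delta+1)n\sqrt\eta$. Hence
\begin{equation}\label{flat1}
\sum_vc_v(1-r_v)_+\leq(1-q)n+(\Delta+1)n\sqrt\eta/\tau .
\end{equation}

Next, the total number $M$ of rings is Poisson with mean at most $2n$. Differentiating its law in $\tau$ gives $\tau LP_\tau f(x)=\E[(M-\E M)f(X_\tau)]$. By the entropy inequality applied to $\sqrt\eta\,M$,
\begin{equation}\label{flat2}
\sum_vc_v(r_v-1)=\frac{\widehat\E M-\E M}\tau\leq\frac{\eta n+2n(e^{\sqrt\eta}-1-\sqrt\eta)}{\tau\sqrt\eta}\leq\frac{3n\sqrt\eta}\tau .
\end{equation}
Since $|r-1|=(r-1)+2(1-r)_+$, the lemma follows from \eqref{flat1} and \eqref{flat2} by choosing first $\tau$ and then $\eta$ small.
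\end{proof}

From now on $\mu_t=P_t(o,\cdot)$.

\begin{lem}\label{good}
For every $\epsilon>0$ there are $T_0\geq 1$ and $c_1>0$, depending only on $\epsilon,\Delta,\lambda,\gamma$, with the following property. For all $o$ and $t\geq T_0$ there is a set $\mathcal B_t$ with $\mu_t(\mathcal B_t)\leq2e^{-c_1n}$ such that every $x\notin\mathcal B_t$ satisfies
$$\sum_{v\in F(x)}|s_v-1|\leq\epsilon n,$$
and, in case $(b)$, also $\lambda\Delta|F(x)|\leq(1-\gamma)n$.
\end{lem}

\begin{proof}
We have $s_v=\rho_t(x+v)/\rho_t(x)$ and $\rho_t=P_\tau\rho_{t-\tau}$. Take $\tau$ and $\eta$ from Lemma \ref{flat} with $\lambda\epsilon$ in place of $\epsilon$. By Lemma \ref{density}, $\max\rho_{t-\tau}\leq e^{\eta n/2}$ for large $t$. The first property then holds whenever $\rho_t(x)\geq e^{-\eta n/2}$. The remaining configurations have $\mu_t$-measure at most $e^{-\eta n/2}$.

In case $(b)$, stationarity gives $\lambda\Delta\,\pi(|F|)=\Delta\int|x|\,d\pi\leq(1-2\gamma)n$. One move changes $|F|$ by at most $\Delta+1$. By \eqref{LSI} and Herbst's argument, the second property fails on a set of $\pi$-measure at most $e^{-cn}$. We enlarge $T_0$ so that $\max\rho_t\leq e^{cn/2}$ for $t\geq T_0$.
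\end{proof}

\subsection{Choice of the weight}

\begin{proof}[Proof of Theorem \ref{thm_hc}]
Let $\delta=\gamma/\Lambda\leq1/2$ and $\phi(s)=s^{1-\delta}$. By Lemma \ref{rough}, it is enough to check condition $(ii)$ of Proposition \ref{criterion} for $\cQ_t^\phi$. Since $\phi(s)\leq1+s$, we have $\cQ_t^\phi(f)\leq2\mu_t(\Gamma(f))$.

In the definition of $\Psi_v$, we use $\lambda\sum_u(s_u-1)\geq\lambda s_v-\Lambda$. This gives $\Psi_v\geq\psi(s_v)$, where
$$\psi(s):=s^{1-\delta}\Big(1+\delta-\gamma+\frac{1-\delta}s+\delta\lambda s\Big).$$
We have
\begin{equation}\label{psi1}
\psi(s)\geq\frac12,\qquad\psi(s)\geq\frac{\delta\lambda}2(1+s),\qquad\frac{\phi(s)^2}{\psi(s)}\leq\frac{s^{1-\delta}}{\frac12+\delta\lambda s}\leq2(\delta\lambda)^{\delta-1}.
\end{equation}
For the first two bounds, separate the cases $s\leq1$ and $s\geq1$. For the third, use $y^{1-\delta}\leq1+2y$ with $y=\delta\lambda s$. Moreover,
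\begin{equation}\label{psi2}
\frac{(\phi(s)-1)^2}{\psi(s)}\leq C|s-1|,\qquad\frac1{\psi(s)}\leq\frac1{2-\gamma}+C|s-1| .
\end{equation}
The first bound follows from $|\phi(s)-1|\leq|s-1|\leq1+s$ and \eqref{psi1}. The second holds because $1/\psi$ is smooth and bounded, and $\psi(1)\geq2-\gamma$.

Let $\epsilon\in(0,1)$ be chosen below, and fix $t\geq T_0$ and $x\notin\mathcal B_t$ as in Lemma \ref{good}. Let $\phi w$ be the vector $(\phi(s_v)w_v)_{v\in F(x)}$, extended by zero, and set
$$W:=\sum_{v\in F(x)}\psi(s_v)w_v^2.$$
We split the cross term in \eqref{main_ineq} as
$$\langle\phi w,Aw\rangle=\langle\phi w,A_0w\rangle+\langle\phi w-w,Bw\rangle+\langle w,Bw\rangle .$$

\emph{First term.} By \eqref{psi1}, $|w|^2\leq2W$ and $|\phi w|^2\leq2(\delta\lambda)^{\delta-1}W$. Hence $2\lambda|\langle\phi w,A_0w\rangle|\leq\vartheta W$, where
$$\vartheta^2=144\,\lambda^2\Delta\,(\delta\lambda)^{\delta-1}\leq\frac{144\Lambda^2}\gamma\Big(\frac\Lambda\Delta\Big)^{\gamma/\Lambda}.$$
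In case $(a)$ the right-hand side is $(\log\Delta)^{-1/2+o(1)}$. In case $(b)$ it is $O(\gamma^{-1}\Delta^{-\gamma/3})$. So $\vartheta\leq\gamma/8$ for large $\Delta$.

\emph{Second term.} The entries of $B$ are bounded by $2\Delta/n$. By the Cauchy--Schwarz inequality, \eqref{psi1} and \eqref{psi2},
$$2\lambda|\langle\phi w-w,Bw\rangle|\leq\frac{4\lambda\Delta}n\,(C\epsilon nW)^{1/2}(2nW)^{1/2}\leq C\sqrt\epsilon\,W .$$

\emph{Third term.} In case $(a)$ it is nonnegative. In case $(b)$,
\begin{align*}
-2\lambda\langle w,Bw\rangle&\leq\frac{2\lambda\Delta}n\langle\chi,w\rangle^2\leq\frac{2\lambda\Delta}n\,W\sum_{v\in F(x)}\frac1{\psi(s_v)}\\
&\leq\Big(\frac{2(1-\gamma)}{2-\gamma}+C\epsilon\Big)W\leq\Big(1-\frac\gamma2+C\epsilon\Big)W .
\end{align*}

We now fix $\epsilon$ so small that, in both cases,
$$W+2\lambda\langle\phi w,Aw\rangle\geq\frac\gamma4W\qquad\text{for }x\notin\mathcal B_t .$$
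For $x\in\mathcal B_t$ we keep the term $W$, and bound the cross term using $|w_v|\leq2\|f\|_\infty$. For each $v$, H\"older's inequality gives
$$\sum_{x\in\mathcal B_t:\,v\in F(x)}\lambda\mu_t(x)\phi(s_v)=\sum_{x\in\mathcal B_t:\,v\in F(x)}(\lambda\mu_t(x))^\delta\mu_t(x+v)^{1-\delta}\leq\mu_t(\mathcal B_t)^\delta .$$
Inserting these bounds in \eqref{main_ineq} and using the second inequality of \eqref{psi1}, we obtain
$$\frac d{dt}\cQ_t^\phi(P_{T-t}f)\geq\frac{\gamma\delta\lambda}4\,\mu_t\big(\Gamma(P_{T-t}f)\big)-Cne^{-c_1\delta n}\|f\|_\infty^2 .$$
For large $n$ this is condition $(ii)$ of Proposition \ref{criterion}.
\end{proof}

\section{Gradient estimate for the antiferromagnetic Ising model}\label{sect_ising}

In this section $G$ is a good expander and $\beta\sqrt\Delta\leq c_0$, where $c_0\leq1$ is a small absolute constant. The constants $C,C_1$, and those implicit in $O(\cdot)$, are absolute and do not depend on $c_0$. Set
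$$h=-\beta Ax,\qquad m_k=\tanh h_k,\qquad D_k=1-m_k^2,$$
and write $\overline y=\frac1n\sum_ky_k$ for $y\in\R^V$. Let $\partial_kf(x)=x_k(f(x)-f(x^k))/2$, which does not depend on $x_k$. The rates are $c_k=(1-x_km_k)/2$, and
$$Lf=\sum_k(m_k-x_k)\partial_kf,\qquad\Gamma(f)=2\sum_kc_k(\partial_kf)^2,\qquad D_k\leq4c_k .$$
The rates are at least $b=(1+e^{2\sqrt\Delta})^{-1}$. So $\nabla f=(\partial_kf)_k$ satisfies $2b|\nabla f|^2\leq\Gamma(f)\leq2|\nabla f|^2$. On vector-valued functions, $L$ acts coordinatewise and $\Gamma$ is summed over the coordinates.

\subsection{The drift of the magnetization}

\begin{lem}\label{drift}
If $c_0$ is small enough, there are a set $\mathcal B$ and constants $T_0,K,c_1>0$ depending only on $\Delta$ such that $P_t(o,\mathcal B)\leq Ke^{-c_1n}$ for all $o$ and $t\geq T_0$, and such that outside $\mathcal B$,
$$\overline D\geq\frac12,\qquad|LD|\leq Cc_0\sqrt n .$$
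\end{lem}

\begin{proof}
Let $Z=\overline m-\overline x$. Since $Lx=m-x$, we have $Lh=-\beta A(m-x)$, and so
$$|Lh+\beta\Delta Z\one|\leq6c_0\sqrt n .$$
If $\Phi=\tanh$ or $\Phi=1-\tanh^2$, Taylor's formula gives $L\Phi(h_k)=\Phi'(h_k)Lh_k+O(\beta^2\Delta)$. It follows that
\begin{equation}\label{LZ}
|LD|\leq C(c_0+\beta\Delta|Z|)\sqrt n,\qquad|LZ+(1+\beta\Delta\overline D)Z|\leq C_1c_0 .
\end{equation}

Similarly $|h+\beta\Delta\overline x\one|\leq3c_0\sqrt n$, so the average of $|m_k+\tanh(\beta\Delta\overline x)|$ over $k$ is at most $3c_0$. As $\overline x$ and $\tanh(\beta\Delta\overline x)$ have the same sign, we get $|\tanh(\beta\Delta\overline x)|\leq|Z|+3c_0$. Hence $\overline D\geq1-|Z|-6c_0$. For small $c_0$ this shows that $\overline D\geq1/2$ whenever $|Z|\leq1/4$.

Let $z=4C_1c_0/(1+\beta\Delta)$ and $\mathcal B=\{|Z|>2z\}$, and assume $8C_1c_0\leq1/4$. The two inequalities of the lemma then hold outside $\mathcal B$.

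If $Z\geq z$, then $(1+\beta\Delta\overline D)Z\geq2C_1c_0$, as one sees by separating the cases $Z\leq1/4$ and $Z>1/4$. So $LZ\leq-C_1c_0$ there, by \eqref{LZ}. One flip changes $nZ$ by at most $J=2+2\sqrt\Delta$. Set
$$\theta=\min\Big(\frac1J,\frac{C_1c_0}{2J^2}\Big),\qquad a=\frac{\theta C_1c_0}2,\qquad Y=e^{\theta nZ}.$$
On $\{Z\geq z\}$ we have $LY\leq nY(\theta LZ+\theta^2J^2)\leq-anY$. Everywhere we have $LY\leq2nY$. Hence $LY\leq-anY+(2+a)ne^{\theta nz}$, and since $|Z|\leq2$,
$$P_tY\leq e^{2\theta n-ant}+(1+2/a)e^{\theta nz}.$$
For $t\geq2\theta/a$, Markov's inequality bounds the probability of $\{Z>2z\}$ by $(2+2/a)e^{-\theta nz}$. The same argument applies to $-Z$.
\end{proof}

\subsection{A norm that depends on the configuration}

\begin{proof}[Proof of Theorem \ref{thm_ising}]
Fix $f$ and set
$$g=\nabla f,\qquad H^2=\Gamma(g),\qquad S=n^{-1/2}\langle D,g\rangle,\qquad\mathbf e=n^{-1/2}\one .$$
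The product rule $\partial_i(uv)=u\,\partial_iv+(\partial_iu)(v-2x_i\partial_iv)$ gives
$$\partial_iLf=Lg_i-g_i+\sum_{k\sim i}(\partial_im_k)(g_k-2x_i\partial_kg_i).$$
For $k\sim i$ we have $\partial_im_k=-\beta D_k(1+O(\beta))$. We decompose $A=B+A_0$, and bound the terms containing $\partial_kg_i$ by the Cauchy--Schwarz inequality and $D_k^2\leq4c_k$. This yields
\begin{equation}\label{comm_ising}
Lg-\nabla Lf=g+\beta\Delta S\,\mathbf e+R,
\end{equation}
where
$$|R|\leq3\beta\sqrt\Delta\,|g|+C\beta^2\Delta|g|+C\beta\sqrt\Delta\,H\leq Cc_0(|g|+H).$$

Since $|S|\leq|g|$, we first deduce that
$$\frac12L|g|^2-\langle g,\nabla Lf\rangle=H^2+\langle g,Lg-\nabla Lf\rangle\geq-(\beta\Delta+C)|g|^2 .$$
Differentiating $s\mapsto P_s|\nabla P_{t-s}f|^2$ then gives $|\nabla P_tf|^2\leq e^{2(\beta\Delta+C)t}P_t|\nabla f|^2$. This implies condition $(i)$ of Proposition \ref{criterion}.

For condition $(ii)$, let $\Pi$ be the orthogonal projection onto $\mathbf e^\perp$, and define
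$$\cN(f):=|\Pi g|^2+S^2,\qquad\cQ_t(f):=\mu_t(\cN(f)).$$
We have $\cN(f)\leq\Gamma(f)/b$. With $\cN(\cdot,\cdot)$ the associated bilinear form,
$$\frac d{dt}\cQ_t(P_{T-t}f)=2\mu_t\big(\Theta(P_{T-t}f)\big),\qquad\Theta(f):=\frac12L\cN(f)-\cN(f,Lf).$$
Set $\mathcal D=\cN(f)+\Gamma(\Pi g)+\Gamma(S)$. From \eqref{comm_ising} and
$$\sqrt n\,LS=\langle D,Lg\rangle+\langle LD,g\rangle+2\sum_k\Gamma(D_k,g_k),$$
we obtain the identity
$$\Theta(f)=\mathcal D+\beta\Delta\overline DS^2+\langle\Pi g,R\rangle+\frac S{\sqrt n}\Big(\langle D,R\rangle+\langle LD,g\rangle+2\sum_k\Gamma(D_k,g_k)\Big).$$
The term with the large factor $\beta\Delta$ is now nonnegative. We have $|D|\leq\sqrt n$. Also $\partial_jD_k=O(\beta)$ for $j\sim k$, and it vanishes otherwise. Thus $\Gamma(D_k)\leq Cc_0^2$ and $\sum_k|\Gamma(D_k,g_k)|\leq Cc_0\sqrt n\,H$. By Lemma \ref{drift}, outside $\mathcal B$,
\begin{equation}\label{theta}
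\Theta(f)\geq\mathcal D-Cc_0(|g|^2+H^2).
\end{equation}

It remains to bound $\mathcal D$ from below outside $\mathcal B$. For $y\in\R^V$ we have $n^{-1/2}\langle D,y-\Pi y\rangle=\overline D\langle\mathbf e,y\rangle$. Since $\overline D\geq1/2$, this gives
\begin{equation}\label{norm}
|y|^2\leq9\big(|\Pi y|^2+n^{-1}\langle D,y\rangle^2\big).
\end{equation}
Taking $y=g$, we get $|g|^2\leq9\cN(f)$. Next, the product rule gives
$$n^{-1/2}\langle D,\partial_jg\rangle=\partial_jS-n^{-1/2}\langle\partial_jD,\,g-2x_j\partial_jg\rangle .$$
The square of the last term is at most $Cc_0^2n^{-1}\sum_{k\sim j}(g_k^2+(\partial_jg_k)^2)$. We apply \eqref{norm} to $y=\partial_jg$, multiply by $2c_j$ and sum over $j$. As $\Delta\leq n$, we find
$$H^2\leq18\big(\Gamma(\Pi g)+\Gamma(S)\big)+Cc_0^2(|g|^2+H^2).$$
For small $c_0$ we conclude that $|g|^2+H^2\leq20\mathcal D$. By \eqref{theta}, for small $c_0$ again,
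$$\Theta(f)\geq\frac1{40}|g|^2\geq\frac1{80}\Gamma(f)\qquad\text{outside }\mathcal B .$$
On $\mathcal B$ we use the trivial bound $|\Theta(f)|+\Gamma(f)\leq Cn^2\|f\|_\infty^2$. Since $\mu_t(\mathcal B)\leq Ke^{-c_1n}$ for $t\geq T_0$, condition $(ii)$ of Proposition \ref{criterion} holds for large $n$.
\end{proof}

\section{Applications}\label{sect_app}

\subsection{Gradient estimates imply transport-information inequalities}

For a probability density $f$ with respect to a measure $\mu$, let $\I_\mu(f)=4\mu(\Gamma(\sqrt f))$ be its Fisher information. Let $W_1$ be the Wasserstein distance for the Hamming metric. Part $(i)$ below is the argument of \cite{FS}. Part $(ii)$ is its counterpart out of equilibrium, and the variance bound is the one noted in \cite{PS26}.

\begin{prop}\label{transport}
Assume that the rates are at most $1$ and that $\GE(C,\kappa)$ holds.

$(i)$ For every probability density $f$ with respect to $\pi$,
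$$W_1(f\pi,\pi)^2\leq\frac{Cn}{2\kappa^2}\,\I_\pi(f).$$

$(ii)$ If $\mu=P_t(o,\cdot)$ or $\mu=\pi$, then for every function $g$ and every probability density $f$ with respect to $\mu$,
$$\Var_\mu(g)\leq\frac C\kappa\,\mu(\Gamma(g)),\qquad\|f\mu-\mu\|_{TV}^2\leq\frac C{4\kappa}\,\I_\mu(f).$$
\end{prop}

\begin{proof}
$(i)$: If $g$ is $1$-Lipschitz, then $\Gamma(P_tg)\leq\frac12Cne^{-2\kappa t}$. By reversibility and the Cauchy--Schwarz inequality,
$$\pi(fg)-\pi(g)=2\int_0^\infty\pi\big(\sqrt f\,\Gamma(\sqrt f,P_tg)\big)\,dt\leq\int_0^\infty\sqrt{\I_\pi(f)\,\pi(f\Gamma(P_tg))}\,dt .$$
We conclude by Kantorovich duality.

$(ii)$: The first inequality follows from \eqref{variance}, letting $t\to\infty$ for $\mu=\pi$. The second follows from $\|f\mu-\mu\|_{TV}^2\leq1-\mu(\sqrt f)^2=\Var_\mu(\sqrt f)$.
\end{proof}

\subsection{Cutoff on random regular graphs}

We use \cite[Theorem 1]{PS26}. It states that if $\Var_{\mu_t}(g)\leq K\mu_t(\Gamma(g))$ for all $g$ and all $t>0$, then for $\epsilon\in(0,1/2)$ the distance $\|\mu_t-\pi\|_{TV}$ falls from $1-\epsilon$ to $\epsilon$ in time at most $\frac32K\log(1/\epsilon)$.

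\begin{proof}[Proof of Theorem \ref{thm_cutoff}]
We first check that $\GE(C,\kappa)$ holds with high probability. A random $\Delta$-regular graph is a good expander with high probability, since its nontrivial eigenvalues are at most $2\sqrt{\Delta-1}+o(1)$ in absolute value \cite{Fr}. So Theorems \ref{thm_hc} and \ref{thm_ising} apply in cases $(a)$ and $(c)$.

In case $(b)$, the same bound holds for all eigenvalues except the two trivial ones \cite{BDH}, and it remains to bound the mean density. For each fixed radius, with high probability all but $o(n)$ of the balls are trees. Since $\lambda<\lambda_c$, the Gibbs measure on the regular tree is unique \cite{Ke}. Hence $n^{-1}\int|x|\,d\pi$ converges in probability to its density $p$, which solves
$$\lambda=\frac p{1-p}\Big(\frac{1-p}{1-2p}\Big)^\Delta .$$
The right-hand side is at least $pe^{\Delta p}$. For large $\Delta$ we thus have $\Delta p\,e^{\Delta p}\leq\Delta\lambda\leq(1-\zeta/2)e$. So $\Delta p\leq1-3\gamma$ for some $\gamma\in(0,1/3)$ depending only on $\zeta$, and Theorem \ref{thm_hc} applies.

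Now assume $\GE(C,\kappa)$. By Proposition \ref{transport} and the theorem of \cite{PS26}, the window is at most $\frac{3C}{2\kappa}\log\frac1\epsilon$ from every starting point. The same bound follows for the worst-case mixing times.

If $0\leq f\leq1$, then $\Gamma(P_tf)\leq Cne^{-2\kappa t}$. Any two configurations are joined by at most $n$ moves, and the nonzero rates are bounded below. So the oscillation of $P_tf$ is $O(n^{3/2}e^{-\kappa t})$, which gives $\tmix(1/4)=O(\log n)$.

For the lower bound, encode the spins by $x_v\in\{0,1\}$. In both models $\Var_\pi(x_v)\geq c$ for a constant $c>0$, and $\pi(\Gamma(x_v))\leq1/2$. By Jensen's inequality for the spectral measure, $\Cov_\pi(x_v,P_tx_v)\geq ce^{-t/(2c)}$. Let $g_o(x)=\sum_v(o_v-\pi(x_v))x_v$. Then
$$\sum_o\pi(o)\big(P_tg_o(o)-\pi(g_o)\big)=\sum_v\Cov_\pi(x_v,P_tx_v)\geq cne^{-t/(2c)} .$$
So for some $o$, the means of $g_o$ under $P_t(o,\cdot)$ and $\pi$ differ by at least this amount. Both variances are $O(n)$ by Proposition \ref{transport}. At $t=\frac c2\log n$, Chebyshev's inequality shows that the total variation distance is $1-O(n^{-1/2})$.
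\end{proof}

\begin{rque}
In general one cannot take $C=1$ in Theorem \ref{thm_hc}. For $f(x)=1_{v\in x}$, a direct computation at the empty configuration gives
$$\Big(\frac12L\Gamma(f)-\Gamma(f,Lf)\Big)(\emptyset)=\frac{3-\lambda(\Delta-1)}2\,\Gamma(f)(\emptyset).$$
At the top of the range \eqref{range}, the Bakry--\'Emery curvature therefore tends to $-\infty$ as $\Delta$ grows.
\end{rque}

\begin{thebibliography}{99}

\bibitem{AKV} N. Anari, F. Koehler and T.-D. Vuong, Trickle-down in localization schemes and applications. \emph{Proc. STOC} (2024).

\bibitem{ALO} N. Anari, K. Liu and S. Oveis Gharan, Spectral independence in high-dimensional expanders and applications to the hardcore model. \emph{Proc. FOCS} (2020).

\bibitem{BE85} D. Bakry and M. \'Emery, Diffusions hypercontractives. \emph{S\'eminaire de probabilit\'es XIX}, Lecture Notes in Math. 1123 (1985).

\bibitem{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta, Spectral gap estimates for interacting particle systems via a Bochner-type identity. \emph{J. Funct. Anal.} 232 (2006).

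\bibitem{BDH} G. Brito, I. Dumitriu and K. D. Harris, Spectral gap in random bipartite biregular graphs and applications. \emph{Combin. Probab. Comput.} 31 (2022).

\bibitem{CCCYZ} X. Chen, Z. Chen, Z. Chen, Y. Yin and X. Zhang, Rapid mixing on random regular graphs beyond uniqueness. Preprint (2025).

\bibitem{CCZ} Z. Chen, Z. Chen and X. Zhang, Discrete isoperimetric inequalities via curvature. arXiv:2609.24687.

\bibitem{CLV} Z. Chen, K. Liu and E. Vigoda, Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion. \emph{Proc. STOC} (2021).

\bibitem{DSC} P. Diaconis and L. Saloff-Coste, Logarithmic Sobolev inequalities for finite Markov chains. \emph{Ann. Appl. Probab.} 6 (1996).

\bibitem{EF18} M. Erbar and M. Fathi, Poincar\'e, modified logarithmic Sobolev and isoperimetric inequalities for Markov chains with non-negative Ricci curvature. \emph{J. Funct. Anal.} 274 (2018).

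\bibitem{EM12} M. Erbar and J. Maas, Ricci curvature of finite Markov chains via convexity of the entropy. \emph{Arch. Ration. Mech. Anal.} 206 (2012).

\bibitem{FS} M. Fathi and Y. Shu, Curvature and transport inequalities for Markov chains in discrete spaces. \emph{Bernoulli} 24 (2018).

\bibitem{Fr} J. Friedman, A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.} 195 (2008).

\bibitem{GJMPPS} A. G\"obel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins and L. Schiller, A simple proof of rapid mixing on random regular graphs beyond uniqueness. arXiv:2606.27545.

\bibitem{KLMP} S. Kamtue, S. Liu, F. M\"unch and N. Peyerimhoff, Entropic curvature not comparable to other curvatures -- or is it? arXiv:2404.04581.

\bibitem{Ke} F. P. Kelly, Stochastic models of computer communication systems. \emph{J. Roy. Statist. Soc. Ser. B} 47 (1985).

\bibitem{LLP} D. A. Levin, M. J. Luczak and Y. Peres, Glauber dynamics for the mean-field Ising model: cut-off, critical power law, and metastability. \emph{Probab. Theory Related Fields} 146 (2010).

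\bibitem{LS14} E. Lubetzky and A. Sly, Cutoff for general spin systems with arbitrary boundary conditions. \emph{Comm. Pure Appl. Math.} 67 (2014).

\bibitem{LS17} E. Lubetzky and A. Sly, Universality of cutoff for the Ising model. \emph{Ann. Probab.} 45 (2017).

\bibitem{MWW} E. Mossel, D. Weitz and N. Wormald, On the hardness of sampling independent sets beyond the tree threshold. \emph{Probab. Theory Related Fields} 143 (2009).

\bibitem{SK} OpenAI, Cutoff throughout the high-temperature Sherrington--Kirkpatrick phase. Preprint (2026), github.com/openai/math.

\bibitem{Ped} F. Pedrotti, Contractive coupling rates and curvature lower bounds for Markov chains. \emph{Ann. Appl. Probab.} 35 (2025).

\bibitem{PS25} F. Pedrotti and J. Salez, A new cutoff criterion for non-negatively curved chains. Preprint (2025).

\bibitem{PS26} F. Pedrotti and J. Salez, The local product condition implies cutoff. arXiv:2607.05345.

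\bibitem{Sa24} J. Salez, Cutoff for non-negatively curved Markov chains. \emph{J. Eur. Math. Soc.} 26 (2024).

\bibitem{YS} S. Yang and A. Sly, Information percolation and cutoff for Potts Glauber dynamics. arXiv:2608.26259.

\end{thebibliography}

\end{document}
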